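\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{algorithm*}{Algorithm}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\outf}{\mathrm{out}}
\newcommand{\inff}{\mathrm{in}}

\title{The Approximability of Spanning Trees with\\ Maximum Algebraic Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $O(\sqrt n\log n)$-approximation for the problem of finding a spanning tree of maximum algebraic connectivity in an edge weighted graph, and we show that an $n^{1/2-\varepsilon}$-approximation is NP-hard. When the vertices also carry masses, the optimal exponent is $1$.
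\end{abstract}

\section{Introduction}
Let $G$ be a connected graph on $n$ vertices with positive edge weights. The algebraic connectivity $\lambda_2(F)$ of a spanning subgraph $F$ is the second smallest eigenvalue of its weighted Laplacian \cite{Fie}. If the vertices are unit masses and the edges are springs, then $\lambda_2(F)$ is the square of the lowest nonzero frequency of $F$. The stiffest structure that can be built from the fewest possible springs is therefore a solution of
\begin{align*}
\OPT(G)=\max\{\lambda_2(T) : T \text{ is a spanning tree of } G\}.
\end{align*}
This problem was studied by Nagarajan, Rathinam, Darbha and Rajagopal \cite{NRDR}. The methods developed for it since are exact solvers for small instances and heuristics without guarantees; see \cite{Nag,SND}. To our knowledge, it has been open how well $\OPT(G)$ can be approximated in polynomial time.

We determine the exponent of the best approximation ratio. Here an $\alpha$-approximation is an algorithm that returns a tree $T$ with $\lambda_2(T)\ge \OPT(G)/\alpha$.

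\begin{theorem*}
On edge weighted graphs there is a deterministic polynomial time $O(\sqrt n\log n)$-approximation. For every $\varepsilon>0$, an $n^{1/2-\varepsilon}$-approximation is NP-hard, even on complete graphs with polynomially bounded integer weights.
\end{theorem*}

The answer changes if the vertices are given arbitrary masses.

\begin{theorem*}
On graphs with edge weights and vertex masses there is a polynomial time $2(n-1)$-approximation. For every $\varepsilon>0$, an $n^{1-\varepsilon}$-approximation is NP-hard.
\end{theorem*}

The problem remains polynomially hard with no weights at all. In this case our two exponents do not match, and we leave the exact value open.

\begin{theorem*}
On unweighted graphs there is a polynomial time $O(n^{1/3}\log^{4/3} n)$-approximation. For every $\varepsilon>0$, an $n^{1/4-\varepsilon}$-approximation is NP-hard.
\end{theorem*}

We also show that, on edge weighted graphs, allowing $n^{\delta}$ edges beyond those of a tree still leaves the problem hard to approximate within $n^{(1-\delta)/2-\varepsilon}$.

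Both directions rest on a Muckenhoupt-type quantity: the resistance from a vertex to the root, multiplied by the mass below that vertex. In a tree with large $\lambda_2$ this product is small everywhere, so subtrees far from the root are light. Our algorithm uses shortest paths near the root, and covers the remaining vertices by small, shallow trees obtained from a minimum cost flow. In our reduction, an unsatisfiable formula forces one root path to collect more and more mass, until every edge by which it could reach the root is too weak.

\subsection{Related work}
Ghosh and Boyd \cite{GB} studied the problem of adding a given number of edges to a graph so as to maximize $\lambda_2$, and Mosk-Aoyama \cite{MA} proved it NP-hard. Kolla, Makarychev, Saberi and Teng \cite{KMST} gave an algorithm for it that exceeds the edge budget by a constant factor. When one may select $\Omega(n/\varepsilon^2)$ edges, Lau and Zhou \cite{LZ} observed that a $(1+\varepsilon)$-approximation follows from the work of Allen-Zhu, Li, Singh and Wang \cite{ALSW}. These results do not apply to a budget of exactly $n-1$ edges.

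Products of a resistance and a mass were shown to control Hardy inequalities by Muckenhoupt \cite{Muc}. Miclo \cite{Mic} treated weighted paths, and Miller, Walkington and Wang \cite{MWW} treated general weighted graphs. Lemma \ref{lem:test} is a special case of the upper bound on $\lambda_2$ in \cite{MWW}.

A related problem asks for a spanning tree of minimum electrical energy. Gupta, Khodabakhsh, Mortagy and Nikolova \cite{GKMN} showed that a shortest path tree is an $O(n)$-approximation for it, and our Theorem \ref{thm:alg-mass} follows the same idea. Wallisch, Benigni, Hartmann and Kellerhals \cite{WBHK} proved $n^{1-\varepsilon}$-hardness for its version with many sources.

We use the confluent flow rounding of Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram and Vetta \cite{CKLRSV}, which has also been applied to spanning tree congestion \cite{ACKT,CCI,HH}. Golin, Khodabande and Qin \cite{GKQ} studied length-bounded confluent flows and obtained polylogarithmic losses in length, congestion and routed demand. Comparing a flow that has doubled capacities with the original optimum, as we do in Section \ref{sec:forest}, is in the spirit of the bicriteria bound of Roughgarden and Tardos \cite{RT}.

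On the hardness side, forcing paths of different capacities to meet is the idea behind the inapproximability results of Shepherd and Vetta \cite{SV} for confluent flows; see also \cite{SVW}. Encoding a truth assignment by a chain of parallel tracks goes back to Even, Itai and Shamir \cite{EIS}.

\subsection{Applications}
Spanning trees of large algebraic connectivity are sought in the design of mechanical structures \cite{NRDR}. They also arise in cooperative vehicle localization and in optical communication networks, where each link is expensive \cite{SND}. Selecting few edges while keeping $\lambda_2$ large is used to sparsify the measurement graphs of mapping robots \cite{DRL}. Our lower bounds show that, unless $\mathrm{P}=\mathrm{NP}$, efficient methods for budgets near $n$ must exploit more about the input than its being a weighted graph.

\subsection{Roadmap}
Section \ref{sec:prelim} fixes definitions and states the rounding theorem we need. Section \ref{sec:trees} proves two bounds on the algebraic connectivity of a tree. Section \ref{sec:forest} constructs forests whose pieces are both small and shallow. Section \ref{sec:alg} combines these into the approximation algorithms, and Section \ref{sec:hard} proves the hardness results.

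\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted graphs and algebraic connectivity}
The input is a connected simple graph $G=(V,E)$ with $n\ge2$ vertices. Edge $e$ has a rational conductance $\kappa_e>0$ and resistance $r_e=1/\kappa_e$. Vertex $v$ has a rational mass $\mu_v>0$, and $\mu(A)$ is the total mass of a set $A$. We say that $G$ has \emph{unit masses} if $\mu\equiv1$, and is \emph{unweighted} if also $\kappa\equiv1$. The length of a path is the sum of its resistances, and $d(u,v)$ is the shortest path distance in $G$.

For $f:V\to\mathbb R$ and a subgraph $F$, write
\begin{align*}
\En_F(f)=\sum_{uv\in F}\kappa_{uv}(f_u-f_v)^2,\qquad
\|f\|^2=\sum_{v}\mu_vf_v^2,\qquad
\Var(f)=\min_{c\in\mathbb R}\|f-c\|^2 .
\end{align*}

\begin{definition}
The \textbf{algebraic connectivity} of a spanning subgraph $F$ is
\begin{align*}
\lambda_2(F)=\min\left\{\frac{\En_F(f)}{\Var(f)} : f \text{ is not constant}\right\}.
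\end{align*}
\end{definition}

With unit masses this is the second smallest Laplacian eigenvalue.

\subsection{Rooted trees and attached forests}
Let $T$ be a tree rooted at $o$. We write $T_v$ for the set of descendants of $v$, including $v$, and $R_T(v)$ for the length of the path in $T$ from $v$ to $o$. The components of $T-o$ are its \emph{branches}. Every spanning tree has a \emph{centroid}, that is, a root for which each branch has mass at most $\mu(V)/2$.

\begin{definition}
Let $C\subseteq V$ be nonempty and let $U=V\setminus C$. A \textbf{forest attached to $C$} assigns to each $u\in U$ a neighbor, its parent, so that following parents from any $u\in U$ leads to $C$. The \textbf{depth} $h(u)$ is the length of this path, stopped at its first vertex in $C$. The \textbf{pieces} of the forest are the components of the graph on $U$ formed by the parent edges with both ends in $U$.
\end{definition}

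Each piece has exactly one vertex whose parent is in $C$. Adding an attached forest to a tree with vertex set $C$ gives a spanning tree.

\subsection{Confluent flows}
Consider a directed graph with $k$ sinks and nonnegative demands at the other vertices, and a flow that sends all demands to the sinks. The \emph{congestion} of a vertex is its demand plus its inflow. The flow is \emph{confluent} if each vertex sends flow along at most one arc.

\begin{theorem}[Chen et al.\ \cite{CKLRSV}]\label{thm:confluent}
If there is a flow in which every vertex has congestion at most $\Lambda$, then a confluent flow in the same directed graph, in which every vertex has congestion at most $(1+\ln k)\Lambda$, can be computed in deterministic polynomial time.
\end{theorem}

\subsection{Other notation}
We put $x_+=\max(x,0)$ and $L=3+\log_2 n$.

\section{Eigenvalue bounds on trees}\label{sec:trees}
The first lemma bounds $\lambda_2$ from above by a single resistance and a single mass. We state it for a tree hanging from a possibly larger subgraph, which will be needed in Section \ref{sec:budget}.

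\begin{lemma}\label{lem:test}
Let $F$ be a connected spanning subgraph and let $o\in V$. Let $B$ be a component of $F-o$ such that $\mu(B)\le\mu(V)/2$ and $B\cup\{o\}$ induces a tree $T$ in $F$. Root $T$ at $o$. Then for every $v\in B$,
\begin{align*}
R_T(v)\,\mu(T_v)\le \frac{2}{\lambda_2(F)} .
\end{align*}
\end{lemma}
\begin{proof}
For $u\in B$, let $f_u$ be the length of the common part of the paths in $T$ from $o$ to $u$ and from $o$ to $v$. Put $f=0$ outside $B$. Then $\En_F(f)=R_T(v)$, and $f=R_T(v)$ on $T_v$. Since $f$ is supported on $B$, Cauchy--Schwarz gives
\begin{align*}
\Var(f)=\|f\|^2-\frac{\left(\sum_u\mu_uf_u\right)^2}{\mu(V)}\ge\left(1-\frac{\mu(B)}{\mu(V)}\right)\|f\|^2\ge\frac12R_T(v)^2\mu(T_v).
\end{align*}
Substituting $f$ in the definition of $\lambda_2(F)$ proves the lemma.
\end{proof}

The second lemma bounds $\lambda_2$ from below for a tree made of a core and an attached forest. The two contributions add.

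\begin{lemma}\label{lem:core}
Let $T_0$ be a tree with vertex set $C$ and root $o$, in which $R_{T_0}(v)\le a$ for all $v\in C$. Let $T$ be obtained by adding a forest attached to $C$, and let $b$ be the maximum of $\sum_{u\in P}\mu_uh(u)$ over its pieces $P$, with $b=0$ if $C=V$. Then
\begin{align*}
\frac1{\lambda_2(T)}\le a\,\mu(V)+b .
\end{align*}
In particular, for every spanning tree $T$ and every root,
\begin{align}\label{eq:branch}
\frac1{\lambda_2(T)}\le\max_{\text{branches }B}\ \sum_{u\in B}\mu_uR_T(u).
\end{align}
\end{lemma}
\begin{proof}
Let $f:V\to\mathbb R$. Subtracting a constant, we may assume $f_o=0$. Let $g_u$ be the value of $f$ at the first vertex of $C$ on the path from $u$ to $o$. Cauchy--Schwarz along a path of $T_0$ gives $g_u^2\le a\,\En_{T_0}(f)$ for all $u$.

For a piece $P$, let $\En_P$ be the energy of $f$ on the parent edges of the vertices of $P$. In the same way, $(f_u-g_u)^2\le h(u)\En_P$ for $u\in P$, while $f=g$ on $C$. The edge sets involved partition $T$, so
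\begin{align*}
\|f\|\le\|g\|+\|f-g\|
\le\sqrt{a\mu(V)\,\En_{T_0}(f)}+\sqrt{b\sum\nolimits_P\En_P}
\le\sqrt{(a\mu(V)+b)\,\En_T(f)} .
\end{align*}
As $\Var(f)\le\|f\|^2$, the first claim follows. Taking $C=\{o\}$ and $a=0$ gives \eqref{eq:branch}.
\end{proof}

\section{Forests with small and shallow pieces}\label{sec:forest}
In this section $C$ is a nonempty proper subset of $V$, $U=V\setminus C$, and $s$ is a positive integer. Masses play no role.

Theorem \ref{thm:confluent} controls the sizes of pieces but not their depths. We will control depth by applying it to a flow whose support contains no long path at all.

\subsection{A minimum cost flow}
Introduce an arc $(u,v)$ whenever $u\in U$ and $uv\in E$. For a nonnegative vector $z$ on the arcs, let $\outf(u)$ and $\inff(u)$ be the total flow leaving and entering $u$. Consider the linear program
\begin{align}\label{eq:lp}
\min\left\{\sum_{(u,v)}r_{uv}z_{uv}\ :\ z\ge0,\ \ \outf(u)-\inff(u)=1 \text{ and } \outf(u)\le2s \text{ for all }u\in U\right\}.
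\end{align}

\begin{lemma}\label{lem:short}
Suppose some forest attached to $C$ has all pieces of size at most $s$ and all depths at most $D$. Then \eqref{eq:lp} is feasible. The support of any optimal solution is acyclic, and every directed path in it that ends in $C$ has length at most $LD$.
\end{lemma}
\begin{proof}
Sending one unit from each vertex along the given forest is feasible. Let $z$ be an optimal solution. By linear programming duality there are potentials $\pi:V\to\mathbb R$ with $\pi=0$ on $C$, and prices $p:U\to\mathbb R_{\ge0}$, such that
\begin{align}
&\pi_u-\pi_v\le r_{uv}+p_u\quad\text{on every arc, with equality if }z_{uv}>0,\label{eq:dual}\\
&\outf(u)=2s\quad\text{whenever }p_u>0.\label{eq:slack}
\end{align}
Thus $\pi$ strictly decreases along the support of $z$, which is therefore acyclic. A path in the support from $u$ to $C$ has length at most $\pi_u$. Every $u\in U$ has such a path because $\outf\ge1$ on $U$, so $\pi\ge0$. It remains to show that $\pi\le LD$.

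For $x\ge0$ let
\begin{align*}
\Phi(x)=\sum_{u\in U}(\pi_u-x)_+ .
\end{align*}
Fix $x$, and put $\phi_u=(\pi_u-x)_+$ for $u\in V$ and $q_u=\min(p_u,\phi_u)$ for $u\in U$. Note that $\phi=0$ on $C$.

We first bound the truncated prices $q_u$ using $z$. On an arc with $z_{uv}>0$ we have $\phi_u-\phi_v\ge q_u$. Indeed, if $\phi_v>0$ then $\phi_u-\phi_v=\pi_u-\pi_v\ge p_u$ by \eqref{eq:dual}, and otherwise $\phi_u-\phi_v=\phi_u$. By flow conservation and \eqref{eq:slack},
\begin{align}\label{eq:prices}
\Phi(x)=\sum_{(u,v)}z_{uv}(\phi_u-\phi_v)\ge\sum_{u\in U}\outf(u)\,q_u=2s\sum_{u\in U}q_u .
\end{align}

Next we bound the potentials using the given forest. On every arc, $\phi_u-\phi_v$ is at most $\phi_u$, and it is at most $r_{uv}+p_u$ by \eqref{eq:dual}. Hence $\phi_u-\phi_v\le r_{uv}+q_u$. Let $Q_u$ be the set of vertices of $U$ on the forest path from $u$ to $C$. Summing along that path gives
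\begin{align*}
\phi_u\le D+\sum_{w\in Q_u}q_w .
\end{align*}
Each $w$ belongs to at most $s$ of the sets $Q_u$. Together with \eqref{eq:prices}, this yields
\begin{align*}
\Phi(x+D)=\sum_{u\in U}(\phi_u-D)_+\le s\sum_{w\in U}q_w\le\frac{\Phi(x)}2 .
\end{align*}

In particular $\Phi(0)\le nD+\Phi(D)\le nD+\Phi(0)/2$, so $\Phi(0)\le2nD$. For $j=\lceil\log_2(2n)\rceil$ we obtain $\Phi(jD)\le D$. Therefore $\pi_u\le(j+1)D\le LD$ for every $u$.
\end{proof}

\subsection{Rounding the flow}

\begin{theorem}\label{thm:forest}
There is a polynomial time procedure that takes $G$, $C$ and $s$, and either returns a forest attached to $C$ or fails. If some forest attached to $C$ has pieces of size at most $s$ and depths at most $D$, then the procedure returns one with pieces of size at most $2sL$ and depths at most $LD$.
\end{theorem}
\begin{proof}
Solve \eqref{eq:lp}, and fail if it is infeasible. Otherwise keep only the arcs in the support of an optimal solution $z$. They form an acyclic graph, since all costs are positive. For each $u\in U$ that sends flow into $C$, replace its arcs into $C$ by one arc to a new sink $t_u$. Give each vertex of $U$ demand $1$.

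There are at most $n$ sinks. Under $z$, both $u$ and $t_u$ have congestion at most $\outf(u)\le2s$. Theorem \ref{thm:confluent} gives a confluent flow of congestion at most $2s(1+\ln n)\le2sL$.

Let the parent of $u$ be the head of the arc that it uses. If this head is $t_u$, take instead any $v\in C$ with $z_{uv}>0$. The result is a forest attached to $C$. A piece consists of the vertices routed to one sink, so it has size at most $2sL$. All parent edges lie in the support of $z$, so Lemma \ref{lem:short} bounds the depths.
\end{proof}

\section{Approximation algorithms}\label{sec:alg}
Fix an optimal spanning tree $T^*$, rooted at a centroid $o$, and put $\tau=2/\OPT(G)$. Lemma \ref{lem:test} gives
\begin{align}\label{eq:opt}
d(o,v)\,\mu(T^*_v)\le R_{T^*}(v)\,\mu(T^*_v)\le\tau\qquad\text{for all }v\ne o .
\end{align}

\subsection{Arbitrary masses}

\begin{theorem}\label{thm:alg-mass}
Let $T$ be a shortest path tree from a vertex $w$ that minimizes $\sum_v\mu_vd(w,v)$. Then $\lambda_2(T)\ge\OPT(G)/(2(n-1))$.
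\end{theorem}
\begin{proof}
By \eqref{eq:branch}, the choice of $w$, and \eqref{eq:opt},
\begin{align*}
\frac1{\lambda_2(T)}\le\sum_v\mu_vd(w,v)\le\sum_v\mu_vd(o,v)\le(n-1)\tau .
\end{align*}
\end{proof}

\subsection{Unit masses}
For the rest of the section $\mu\equiv1$.

\begin{algorithm*}
For every $w\in V$, every $a\in\{d(w,v):v\in V\}$ and every $s\in\{1,\dots,n\}$, do the following.
\begin{enumerate}
\item Let $C=\{v:d(w,v)\le a\}$, and let $T_0$ be a shortest path tree on $C$ rooted at $w$.
\item If $C\neq V$, run the procedure of Theorem \ref{thm:forest}. Skip this triple if it fails.
\item Add the resulting forest to $T_0$, and give this spanning tree the score $an+b$ from Lemma \ref{lem:core}.
\end{enumerate}
Return a tree of minimum score.
\end{algorithm*}

There are at most $n^3$ triples, so the algorithm runs in polynomial time.

\begin{lemma}\label{lem:score}
Let $D\ge\max_vR_{T^*}(v)$. For every real $a>0$, the returned tree $T$ satisfies
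\begin{align*}
\frac1{\lambda_2(T)}\le an+\frac{2L^2\tau D}{a}.
\end{align*}
If $G$ is unweighted, then also $1/\lambda_2(T)\le2L^2\tau D$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:core} it suffices to find a triple with the stated score. Take $w=o$, and take as radius the largest distance from $o$ that is at most $a$. Then $C=\{v:d(o,v)\le a\}$. If $C=V$, the score is at most $an$.

Otherwise, give each vertex outside $C$ its parent in $T^*$. This defines a forest attached to $C$ with depths at most $D$. Each piece is contained in $T^*_u$ for some $u\notin C$, and $|T^*_u|\le\tau/a$ by \eqref{eq:opt}. So all pieces have size at most $s=\min(n,\lfloor\tau/a\rfloor)$, and $s\ge1$. For this $s$, Theorem \ref{thm:forest} gives $b\le2sL\cdot LD$, which proves the first bound.

For the second bound take radius $0$, so that $C=\{o\}$. In an unweighted graph every $u\neq o$ has $d(o,u)\ge1$, so the same argument applies with $s=\min(n,\lfloor\tau\rfloor)$.
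\end{proof}

\begin{theorem}\label{thm:alg-unit}
With unit masses, the algorithm is a $6L\sqrt n$-approximation.
\end{theorem}
\begin{proof}
By \eqref{eq:opt} we may take $D=\tau$. Choosing $a=\tau L/\sqrt n$ in Lemma \ref{lem:score} gives
\begin{align*}
\frac1{\lambda_2(T)}\le3\tau L\sqrt n=\frac{6L\sqrt n}{\OPT(G)} .
\end{align*}
\end{proof}

\subsection{Unweighted graphs}

\begin{theorem}\label{thm:alg-unw}
On unweighted graphs, the algorithm is an $8L^{4/3}n^{1/3}$-approximation.
\end{theorem}
\begin{proof}
A vertex of $T^*$ at depth $k\ge1$ has an ancestor at depth $\lceil k/2\rceil$, and this ancestor has at least $k/2$ descendants. So $k^2/4\le\tau$ by \eqref{eq:opt}, and we may take $D=2\sqrt\tau$. The two bounds of Lemma \ref{lem:score}, with $a=2L\tau^{3/4}/\sqrt n$, give
\begin{align*}
\frac1{\lambda_2(T)}\le4\tau\min\left(Ln^{1/2}\tau^{-1/4},\,L^2\tau^{1/2}\right)\le4\tau L^{4/3}n^{1/3}.
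\end{align*}
The last step uses $\min(X,Y)\le X^{2/3}Y^{1/3}$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}
Let $\varphi$ be a formula in conjunctive normal form on variables $x_1,\dots,x_\nu$, with at most three distinct literals per clause. By adding the clauses $x_i\vee\bar x_i$, we may assume that every literal occurs. Let $N\ge2\nu$ be the total number of occurrences of literals. Fix a constant integer $t\ge4$, and put
\begin{align*}
K=N^t,\qquad W=3tNK .
\end{align*}
Constants in asymptotic notation may depend on $t$. Since formulas of bounded size can be decided directly, we may assume that $N$ is as large as we like.

\subsection{The skeleton}
All of our instances are built from one graph $\Gamma$. It has a root $o$, \emph{junctions} $y_0,\dots,y_{t\nu}$, and $t$ \emph{stages}. Stage $j\in\{1,\dots,t\}$ contains $K$ copies of each clause of $\varphi$. Each copy contributes one \emph{clause vertex}, and one \emph{occurrence vertex} for each of its literals. The edges are as follows.
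\begin{enumerate}
\item For each stage $j$ and variable $x_i$, the junctions $y_{(j-1)\nu+i-1}$ and $y_{(j-1)\nu+i}$ are joined by two paths, called \emph{tracks}. The interior of one track consists of the occurrence vertices of $x_i$ in stage $j$, in any order. The interior of the other consists of those of $\bar x_i$. Track edges are called \emph{fast}.
\item Each occurrence vertex of stage $j$ is joined to its clause vertex and to $o$, by edges of \emph{class $j$}.
\item The last junction $y_{t\nu}$ is joined to $o$ by an edge of \emph{class $t+1$}.
\end{enumerate}
Give $y_0$ mass $K$, each clause vertex of stage $j$ mass $N^j$, and every other vertex mass $1$. Denote these masses by $m$. They are all at most $K$. The graph $\Gamma$ has at most $W$ vertices other than $o$, and at most $W$ edges that are not fast. Its spanning trees are always rooted at $o$.

\begin{lemma}\label{lem:yes}
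If $\varphi$ is satisfiable, then $\Gamma$ has a spanning tree with the following branches.
\begin{enumerate}
\item One \emph{main} branch, which is a path of fast edges from $y_0$ to $y_{t\nu}$, joined to $o$ by the edge of class $t+1$. It has mass at most $2W$ and fewer than $W$ fast edges.
\item \emph{Side} branches, each consisting of an occurrence vertex joined to $o$, possibly together with its clause vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a satisfying assignment. The main branch follows, in every stage, the tracks of the false literals. Its mass is at most $K+W\le2W$. Join every occurrence vertex of a true literal to $o$, and join every clause vertex to one such occurrence vertex.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then every spanning tree $T$ of $\Gamma$ has a vertex $v$ whose parent edge has some class $j\in\{1,\dots,t+1\}$ and for which
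\begin{align*}
m(T_v)\ge KN^{j-1}.
\end{align*}
\end{lemma}
\begin{proof}
Follow the path in $T$ from $y_0$ to $o$. No fast edge meets $o$, so there is a first vertex $v$ on this path whose parent edge is not fast. Let $j$ be the class of that edge, and let $Q$ be the part of the path from $y_0$ to $v$. All vertices of $Q$ lie in $T_v$. If $j=1$ we are done, since $m(y_0)=K$.

Suppose $j\ge2$. Then $v$ is an occurrence vertex of stage $j$ if $j\le t$, and $v=y_{t\nu}$ if $j=t+1$. Since $Q$ uses only fast edges, it passes through all of stage $j-1$ and contains exactly one of the two tracks of each variable there. Declare the literal of that track false. This assignment falsifies some clause.

Consider the $K$ clause vertices of stage $j-1$ that belong to this clause. All of their neighbors lie on $Q$. In particular their parents lie in $T_v$, and hence so do they. Their total mass is $KN^{j-1}$.
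\end{proof}

Each instance below consists of at least two copies of a version of $\Gamma$, with their roots identified. The shared root is a cut vertex. A spanning tree of the instance therefore restricts to a spanning tree of each copy, and each of its branches has at most half of the total mass. So Lemma \ref{lem:test} applies to every branch.

\subsection{Arbitrary masses}
Assign the conductances
\begin{align}\label{eq:cond}
\kappa_e=\begin{cases}
N^j&\text{if $e$ has class }j\le t,\\
K&\text{if $e$ has class }t+1,\\
KW&\text{if $e$ is fast.}
\end{cases}
\end{align}

\begin{theorem}\label{thm:hard-mass}
For every $\varepsilon>0$, it is NP-hard to approximate $\OPT(G)$ within $n^{1-\varepsilon}$ on graphs with edge weights and vertex masses.
\end{theorem}
\begin{proof}
Take two copies of $\Gamma$ with masses $m$ and conductances \eqref{eq:cond}. Then $n\le 2W+1=O(N^{t+1})$.

If $\varphi$ is satisfiable, use the tree of Lemma \ref{lem:yes} in both copies. A main branch has mass at most $2W$, and its vertices are within distance $1/K+W/(KW)=2/K$ of $o$. A side branch in stage $j$ has mass at most $2N^j$, and its vertices are within distance $2N^{-j}$ of $o$. Since $4W/K=12tN$, inequality \eqref{eq:branch} gives
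\begin{align}\label{eq:yes}
\OPT(G)\ge\frac1{12tN}.
\end{align}

If $\varphi$ is unsatisfiable, take any spanning tree $T$, and let $v$ and $j$ be given by Lemma \ref{lem:no} in one of the copies. The parent edge of $v$ has resistance at least $N^{-j}$, also when $j=t+1$. So $R_T(v)\,m(T_v)\ge K/N$, and Lemma \ref{lem:test} gives
\begin{align}\label{eq:no}
\OPT(G)\le\frac{2N}{K}.
\end{align}

The ratio of the two bounds is $N^{t-2}/(24t)$. Choose $t$ with $(t-2)/(t+1)>1-\varepsilon$. Then this ratio exceeds $n^{1-\varepsilon}$ for large $N$.
\end{proof}

\subsection{Unit masses}\label{sec:hard-unit}
Let $\Gamma'$ be obtained from $\Gamma$, with conductances \eqref{eq:cond}, by attaching $m(v)-1$ new leaves to each vertex $v$ and then giving every vertex mass $1$. The new edges have conductance $KW$. The graph $\Gamma'$ has at most $WK=O(N^{2t+1})$ vertices other than $o$.

\begin{theorem}\label{thm:hard-unit}
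For every $\varepsilon>0$, it is NP-hard to approximate $\OPT(G)$ within $n^{1/2-\varepsilon}$ on complete graphs with unit masses and polynomially bounded positive integer conductances.
\end{theorem}
\begin{proof}
Take two copies of $\Gamma'$. Every spanning tree contains all of the new edges, so the mass below each old vertex is as before, and \eqref{eq:no} holds when $\varphi$ is unsatisfiable.

When $\varphi$ is satisfiable, the leaves add at most one edge of resistance $1/(KW)$ to each root path. Distances in a main branch are still at most $2/K$. Distances in a side branch of stage $j$ are at most $3N^{-j}$. So \eqref{eq:yes} holds as well.

Now add all missing edges with conductance $1/K$. This cannot decrease $\OPT$. Suppose a spanning tree $T$ uses one of these edges, and let $A$ be one side of the cut that the edge defines in $T$. The indicator function of $A$ shows that
\begin{align*}
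\lambda_2(T)\le\frac1K\left(\frac1{|A|}+\frac1{|V\setminus A|}\right)\le\frac2K .
\end{align*}
So \eqref{eq:no} survives too. Multiplying all conductances by $K$ makes them integers and preserves the ratio $N^{t-2}/(24t)$. Since $n=O(N^{2t+1})$, it suffices to choose $t$ with $(t-2)/(2t+1)>1/2-\varepsilon$.
\end{proof}

\subsection{Unweighted graphs}
We now simulate resistances by long paths. Put $\ell_j=K^2/N^j$ for $j\le t$ and $\ell_{t+1}=K$, so that $K\le\ell_j\le K^2$ for all $j$. Let $\Gamma''$ be the unweighted graph obtained from $\Gamma$ by replacing each edge of class $j$ with a path of $\ell_j$ edges, and attaching $K^2m(v)-1$ leaves to each original vertex $v\ne o$. It has at most $WK^3+WK^2=O(N^{4t+1})$ vertices other than $o$.

\begin{theorem}\label{thm:hard-unw}
For every $\varepsilon>0$, it is NP-hard to approximate $\OPT(G)$ within $n^{1/4-\varepsilon}$ on unweighted graphs.
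\end{theorem}
\begin{proof}
Take two copies of $\Gamma''$. Suppose first that $\varphi$ is satisfiable. In each copy take the tree of Lemma \ref{lem:yes}, with its edges subdivided and the leaves attached. It remains to cover the interiors of the paths that replace unused edges. Each such path has $o$ or a clause vertex as one end. We hang its interior from that end. There are then three kinds of branches.
\begin{enumerate}
\item A main branch has at most $2WK^2+K\le3WK^2$ vertices and depth at most $K+W\le2W$. The product is at most $6W^2K^2=54t^2N^2K^4$.
\item A side branch in stage $j$ contains the interiors of at most four paths. It has at most $K^2(N^j+1)+4\ell_j\le6K^2N^j$ vertices and depth at most $3\ell_j$. The product is at most $18K^4$.
\item A path hanging from $o$ has size and depth at most $K^2$. The product is at most $K^4$.
\end{enumerate}
By \eqref{eq:branch}, $\OPT(G)\ge1/(54t^2N^2K^4)$.

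Suppose now that $\varphi$ is unsatisfiable, and let $T$ be any spanning tree. In one copy, consider the edges of $\Gamma$ that are entirely contained in $T$ after subdivision. They form a spanning tree of $\Gamma$, with the same ancestor relation as $T$ on the original vertices. Lemma \ref{lem:no} gives $v$ and $j$ with
\begin{align*}
R_T(v)\ge\ell_j\ge K^2N^{-j},\qquad |T_v|\ge K^2\cdot KN^{j-1}.
\end{align*}
By Lemma \ref{lem:test}, $\OPT(G)\le2N/K^5$.

The ratio of the two bounds is $N^{t-3}/(108t^2)$. Since $n=O(N^{4t+1})$, it suffices to choose $t$ with $(t-3)/(4t+1)>1/4-\varepsilon$.
\end{proof}

\subsection{Larger edge budgets}\label{sec:budget}
Using more copies extends the lower bound to subgraphs with cycles.

\begin{theorem}
Fix a rational $\delta\in(0,1)$ and $\varepsilon>0$. On edge weighted graphs with unit masses, it is NP-hard to approximate within $n^{(1-\delta)/2-\varepsilon}$ the maximum of $\lambda_2(F)$ over spanning subgraphs $F$ with at most $n-1+n^\delta$ edges.
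\end{theorem}
\begin{proof}
Let $n_0=O(N^{2t+1})$ be the number of vertices of $\Gamma'$ other than $o$. Take $c$ copies of $\Gamma'$, where $c\ge2$ is the least integer with $c>(cn_0+1)^\delta$. Then $n=cn_0+1=O(n_0^{1/(1-\delta)})$.

If $\varphi$ is satisfiable, the tree from Section \ref{sec:hard-unit}, used in every copy, has $\lambda_2\ge1/(12tN)$. This is because the bound \eqref{eq:branch} does not depend on the number of branches.

Suppose $\varphi$ is unsatisfiable, and let $F$ be within the budget. If $F$ is disconnected, then $\lambda_2(F)=0$. Otherwise $F$ restricts to a connected spanning subgraph of each copy, and so has at least $n_0$ edges in each. Since $F$ has fewer than $cn_0+c$ edges, its restriction to some copy is a tree. Lemmas \ref{lem:no} and \ref{lem:test}, applied to that copy, give $\lambda_2(F)\le2N/K$.

The ratio is again $N^{t-2}/(24t)$, and $n=O(N^{(2t+1)/(1-\delta)})$. Taking $t$ large completes the proof.
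\end{proof}

\end{document}
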